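\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mN}{\mathcal N}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE On equivalence of the two double elliptic systems\\[2mm]
and classification of integrable many-body systems\\[3mm]
with elliptic dependence on momenta}
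\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double elliptic (Dell) system has two formulations, due to Mironov--Morozov and to Koroteev--Shakirov. We prove that they are equivalent. Both belong to a commuting family of difference operators which is built from the six-dimensional instanton partition function and has one more parameter $\ka$. At $\ka=t$ it gives the Koroteev--Shakirov Hamiltonians, and at $\ka=1$ it quantizes the Mironov--Morozov ratios of Riemann theta functions. The members of the family are isospectral and are conjugate by difference operators with elliptic coefficients. For three or more particles we also prove a converse. If the momenta enter through a theta series and all pairs of particles interact, then commutativity forces the system into this family. In particular, it determines the partition function. All statements are formal in the elliptic parameter of the momenta.
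\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{List of main notations:}}
{\small
$N\ge2$ -- number of particles; $x_i=e^{a_i}$ -- exponents of their positions;

$x^\al=x_i/x_j$ for a root $\al=e_i-e_j$; \quad $c^nx=(c^{n_1}x_1,\dots,c^{n_N}x_N)$ for $n\in\mZ^N$;

$|n|=\sum_i n_i$, \quad $\ang n=\sum_i n_i(n_i-1)/2$, \quad $\varpi_k=e_1+\dots+e_k$;

$q=e^\hbar$, $0<|q|<1$ -- the shift; \quad $T_i=q^{x_i\partial_{x_i}}$, \quad $T^n=\prod_iT_i^{n_i}$;

$t$ -- the coupling constant, generic unless it is specified; \quad $\ka=e^\epsilon$ -- the new parameter;

$p$ -- the elliptic parameter of coordinates; \quad $\om$ -- the (formal) elliptic parameter of momenta;

$w_i=x_{i+1}/x_i$ for $0<i<N$, \quad $w_0=px_1/x_N$, \quad $\mR=\mC[[w_0,\dots,w_{N-1}]]$;

$y_i$ -- spectral variables; \quad $z_i=y_{i+1}/y_i$ for $0<i<N$, \quad $z_0=\om y_1/y_N$.
}

\section{Introduction and summary}

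The Dell system is the member of the Calogero--Ruijsenaars family that is elliptic both in coordinates and in momenta. Its first formulation arose from action-angle duality \cite{BMMM,MM}. The classical Hamiltonians are ratios of Riemann theta functions of the momenta $\mathsf p_i$,
\begin{equation}\label{MM}
h_k=\frac{\vartheta_k}{\vartheta_0}\,,\qquad
\vartheta_k=\sum_{|n|=k}\om^{\ang n}\exp\Big(\sum_i n_i\mathsf p_i-\frac12\sum_{i,j}n_in_j\frac{\partial^2\mathcal F}{\partial a_i\partial a_j}\Big)\,.
\end{equation}
Here $\mathcal F$ is the Seiberg--Witten prepotential of the six-dimensional theory with adjoint matter, without its classical term \cite{ABMMZ,AMM}. Thus the period matrix depends on the coordinates and contains all instanton corrections. The second formulation, by Koroteev and Shakirov \cite{KS}, is quantum, and its periods are constant:
\begin{equation}\label{KS}
\hat\mO(u)=\sum_{n\in\mZ^N}\om^{\ang n}(-u)^{|n|}\prod_{i<j}\frac{\theta_p(t^{n_i-n_j}x_i/x_j)}{\theta_p(x_i/x_j)}\,T^n=\sum_k(-u)^k\hat\mO_k\,,\qquad \hat H_k=\hat\mO_0^{-1}\hat\mO_k\,.
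\end{equation}

Grekov and Zotov \cite{GZ} built Cherednik operators and a large $N$ limit for (\ref{KS}) at $p=0$. They assumed that the $\hat H_k$ commute, and they asked how (\ref{KS}) is related to (\ref{MM}). Commutativity was recently proved by Koroteev \cite{K}, formally in $\om$. Classical integrability at $p=0$ is due to Zotov \cite{Z}. The relation between the two formulations is also discussed in \cite{KS,MM2} and is listed as an open problem in \cite{Z}.

{\bf The purpose of the paper} is to solve this problem, and to show that there are no further systems of the same kind. We use the operator
\begin{equation}\label{O}
\mO(u|\ka)=\sum_{n\in\mZ^N}\om^{\ang n}(-u)^{|n|}\,c_n(x)\,Z(\ka^nx)\,T^n=\sum_{k\in\mZ}(-u)^k\mO_k(\ka)\,,\qquad H_k(\ka)=\mO_0(\ka)^{-1}\mO_k(\ka)\,.
\end{equation}
Here $Z$ is the elliptic instanton sum with equivariant parameters $q/\ka$ and $\ka$, and $c_n$ is a finite product of theta functions. At $\ka=t$ all instantons cancel and (\ref{KS}) remains. At $\ka\to1$ they exponentiate and produce the dynamical period matrix of (\ref{MM}).

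Several ingredients come from earlier work. The factor $c_n$ is the elliptic form of the blow-up factor of Nakajima and Yoshioka \cite{NY}. Fourier series of instanton sums were introduced in \cite{NO}, and operator-valued ones in \cite{BGM}. Our exchange relation is of the same type as the $\mC^2/\mZ_2$ bilinear relations \cite{BGM,Shch}. Blow-ups in the Nekrasov--Shatashvili limit \cite{NS} and with a surface defect were studied in \cite{GG,N}. Residue formulae for instanton sums go back to Zamolodchikov's recursion \cite{Zam,FL,SB}. Describing eigenfunctions and operators by conditions on resonance hypersurfaces is the method of Chalykh \cite{Ch} and Rains \cite{Ra}.

\subsection*{\underline{Outline of the paper and summary of results}}

In {\bf Section 2} we define (\ref{O}) and state the exchange relation
\begin{equation}\label{exch}
\mO(u|\ka)\,\mO(v|\ka/q)=\mO(v|\ka)\,\mO(u|\ka/q)\,,
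\end{equation}
together with the commutativity of the $H_k(\ka)$. We check that $\ka=t$ gives (\ref{KS}).

In {\bf Sections 3} and {\bf 4} these statements are proved. We also show that the eigenvalues and the Floquet multipliers of the eigenfunction do not depend on $\ka$.

In {\bf Section 5} we prove that the limit $\ka\to1$ exists and that its classical limit is (\ref{MM}).

In {\bf Section 6} we prove the equivalence of the two formulations:
\begin{equation}\label{equiv}
H_k(1)=U\,H_k(t)\,U^{-1}\,,\qquad U=1+\om U_1+\om^2U_2+\dots\,,
\end{equation}
where each $U_j$ is a finite difference operator with elliptic coefficients.

In {\bf Section 7} we allow arbitrary series in the coordinates in place of the instanton sum. For $N\ge3$, and for $\ka=1$ or $\ka$ generic, the single equation $[H_1,H_2]=0$ then leaves only the family (\ref{O}), provided that all pairs of particles interact. In the classical case it was observed in low orders that Poisson commutativity of (\ref{MM}) fixes the prepotential \cite{ABMMZ,AMM}. Our theorem is a quantum version of this observation, valid to all orders.

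\section{Instanton generating function}

\subsection{Main statement}

Put
\begin{equation}\label{V}
\phi(X)=t^{1/2}\frac{\theta_p(X/t)}{\theta_p(X)}\,,\qquad
V(X)=\phi(X)\phi(q/X)=\frac{\theta_p(X/t)\,\theta_p(Xt/q)}{\theta_p(X)\,\theta_p(X/q)}\,.
\end{equation}
Then $V(pX)=V(X)=V(q/X)$. For a Laurent polynomial $A=\sum m_aX_a$ with monomials $X_a$ and integers $m_a$ we write $\phi[A]=\prod\phi(X_a)^{m_a}$, and likewise $V[A]$. The star in $A^*$ inverts all variables.

Let $q_1=q/\ka$, $q_2=\ka$, $P=(1-q_1)(1-q_2)$ and $W=\sum_ix_i$. For an $N$-tuple $Y$ of Young diagrams $Y_i\subset\mZ^2_{\ge0}$ set
\begin{equation}\label{Z}
E_Y=W-P\sum_{i=1}^Nx_i\sum_{(b,c)\in Y_i}q_1^bq_2^c\,,\qquad
\mN_Y=\frac{WW^*-E_YE_Y^*}{P^*}\,,\qquad Z(x)=\sum_Y\om^{|Y|}\phi[\mN_Y]\,.
\end{equation}
Here $\mN_Y$ is the tangent character of the instanton moduli space \cite{NY}. It is a sum of $2N|Y|$ monomials, which come in pairs $X,\,q/X$. Those independent of $x$ are the hook monomials $q_1^{b+1}q_2^{-c}$ and $q_1^{-b}q_2^{c+1}$ with $b,c\ge0$. If $Y\neq\emptyset$, they include $q_1$ and $q_2$. So each coefficient of $Z$ is a symmetric elliptic function of $x$. For example,
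$Z=1+\om V(\ka)\sum_i\prod_{j\ne i}V(x_j/x_i)+O(\om^2)$.

Next, define
\begin{equation}\label{L}
L_k=\frac1{(1-q^{-1})(1-\ka^{-1})}-\frac{\ka^k}{P^*}-\frac{q^k}{(1-q^{-1})(1-q/\ka)}\,,\qquad
c_n(x)=\prod_{i<j}V\Big[L_{n_i-n_j}\frac{x_i}{x_j}\Big]\,.
\end{equation}
The $L_k$ are Laurent polynomials. For $k\ge0$, $L_k=\sum q^b\ka^c$ over $b,c\ge1$ with $b+c\le k$. For $k<0$, $L_k=\sum q^{-b}\ka^{-c}$ over $b,c\ge0$ with $b+c<|k|$. This completes the definition (\ref{O}). Note that $\mO_0=1+O(\om)$, that $\mO_{k+N}=\om^kT_1\cdots T_N\,\mO_k$, and that $T_1\cdots T_N$ is central.

\begin{theorem}\label{th1}
For all $N$ the exchange relation (\ref{exch}) holds, and $[H_k(\ka),H_l(\ka)]=0$ for all $k,l$.
\end{theorem}

These are identities between functions meromorphic in the parameters. It is therefore enough to prove them for generic small $\ka$ and $p$.

\subsection{Two other forms of the generating function}

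Appendix B extends $\phi[A]$ to fractions $A$. From (\ref{L}) one gets $qL_k^*=L_{-k}+(q^{-k}-1)/(1-q^{-1})$. Hence
\begin{equation}\label{sym}
c_n(x)=\frac{\Gamma(q^nx)}{\Gamma(x)}\,\phi\Big[\sum_{i\ne j}L_{n_i-n_j}\frac{x_i}{x_j}\Big]\,,\qquad
\Gamma=\phi\Big[\sum_{i<j}\frac{x_j/x_i}{1-q^{-1}}\Big]\,.
\end{equation}
So $\Gamma\mO_k\Gamma^{-1}$ is $S_N$-invariant, and $\Gamma$ depends neither on $\ka$ nor on $\om$. At $\om=0$ the $\Gamma\mO_k\Gamma^{-1}$ with $1\le k\le N$ are the elliptic Ruijsenaars operators \cite{R}.

All coefficients in (\ref{O}) are holomorphic near $w=0$, so we may regard them as elements of $\mR$. For $X=x_i/x_j$ with $i<j$,
\begin{equation}\label{logV}
\log V(X)=\sum_{m\ge1}\frac{b_m}{1-p^m}\big(X^{-m}+q^{-m}p^mX^m\big)\,,\qquad b_m=\frac{(1-t^m)(1-q^mt^{-m})}{m}\,.
\end{equation}
For a rational function $r(q,\ka)$ define $V[rX]\in\mR$ by multiplying the coefficient of $X^m$, $m\in\mZ$, in (\ref{logV}) by $r(q^m,\ka^m)$. Put
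\[
G_\ka=\prod_{i<j}V\Big[\frac{-x_i/x_j}{(1-q^{-1})(1-\ka^{-1})}\Big]\,,\qquad F=Z\,\prod_{i<j}V\Big[\frac{-x_i/x_j}{P^*}\Big]\,.
\]
Then (\ref{L}) gives
\begin{equation}\label{Theta}
\mO_k(\ka)=\frac{F}{G_\ka}\;\Theta_k\;G_{\ka/q}\,,\qquad
\Theta_k=\sum_{|n|=k}\om^{\ang n}\mu_n(x)\,T^n\,,\qquad \mu_n=\frac{F(\ka^nx)}{F(x)}\,.
\end{equation}
With the convention $x_{j+N}=px_j$ we have
\begin{equation}\label{F}
\log F=\log Z-\sum_{m\ge1}\frac{b_m}{(1-q_1^m)(1-q_2^m)}\sum_{i=1}^N\ \sum_{j>i,\ j\not\equiv i\ ({\rm mod}\,N)}\Big(\frac{x_j}{x_i}\Big)^m .
\end{equation}
Thus $F$ is the instanton partition function together with its one-loop factor. It is invariant under the rotation $x_i\to x_{i+1}$.

\subsection{The Koroteev--Shakirov case}

\begin{proposition}\label{prKS}
The operator $\mO(u|t)$ is conjugate to (\ref{KS}) by a function of $x$.
\end{proposition}
\pf Every $\mN_Y$ with $Y\ne\emptyset$ contains $q_2=t$, and $\phi(t)=0$. So $Z=1$. For $k\ge0$ and $\ka=t$ the product $\phi[L_kX+L_{-k}X^{-1}]$ telescopes in the powers of $t$ to
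\[
t^{-k/2}\prod_{b=1}^{k-1}\frac{\theta_p(q^bX)}{\theta_p(q^bt^{k-b}X)}\ \prod_{b=0}^{k-1}\frac{\theta_p(q^bt^{k-b}X)}{\theta_p(q^bX)}=t^{-k/2}\,\frac{\theta_p(t^kX)}{\theta_p(X)}\,.
\]
Replacing $X$ by $X^{-1}$ gives the same final expression for $k<0$. Now use (\ref{sym}). The remaining power of $t$ is linear in $n$, and it is removed by conjugating with powers of the $x_i$. $\blacksquare$

\section{Resonance conditions}

\subsection{Series in the spectral variables}

We work with series $\Phi=\sum_{\ga\in\mZ_{\ge0}^N}z^\ga\Phi_\ga(x)$, graded by the total degree in $z_0,\dots,z_{N-1}$. Their coefficients depend only on the ratios $x_i/x_j$. Operators act on $e(x,y)\Phi$, where $e(x,y)=\exp(\sum_ia_i\log y_i/\hbar)$. We omit this factor, so that $T^n$ acts as $y^n\tau^n$, with $\tau^n\Phi(x)=\Phi(q^nx)$.

Let $0\le k\le N$ and $|n|=k$. Then $\om^{\ang n}y^n/y^{\varpi_k}$ is a monomial $z^\ga$ with $\ga\ge0$, and $\ga=0$ only for $n=\varpi_k$. Also $c_{\varpi_k}=1$. Hence
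\begin{equation}\label{lead}
y^{-\varpi_k}\mO_k=\tau_k+\text{terms of positive degree}\,,\qquad \tau_k=\tau^{\varpi_k}.
\end{equation}
Each monomial $z^\ga=\om^jy^n$ corresponds to exactly one term $\om^jT^n$. This has a consequence that we use several times. {\em If $\Phi_0=1$, then $U\mapsto U\Phi$ is a bijection from operators $\sum_\ga u_\ga(x)\om^jT^n$ onto series, and it preserves the terms of lowest degree.}

\subsection{Admissible series}

Let $|\ka|<1$, and let $q,\ka,t,p$ be multiplicatively independent. A {\em wall} is a hypersurface $x^\al=q^r\ka^sp^l$ with $r,s,l\in\mZ$. We orient $\al=e_i-e_j$ so that either $i<j$ and $s\ge0$, or $i>j$ and $s\ge1$. Then $\om^sy^{-\al}$ is a monomial in $z$ of positive degree. Put
\begin{equation}\label{g}
g_\ka=\om^{-\frac{a\cdot a}{2\hbar\epsilon}}\,\phi\Big[\frac{-\beta_\ka(x)}{(1-q^{-1})(1-\ka^{-1})}\Big]\,,\qquad
\beta_\ka=\sum_{i<j}\Big(\frac{x_i}{x_j}+\ka^{-1}\frac{x_j}{x_i}\Big)\,,\qquad \hat\Phi=e(x,y)\,g_\ka\,\Phi\,.
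\end{equation}
Hatted functions are considered in the coordinates $a_i$. The non-integer powers of $\om$ are only bookkeeping: each identity below splits into finite identities, one for each monomial $z^\ga$. On a wall with $l=0$ the function $g_\ka$ has a simple zero if $r\ge1$. It is holomorphic and nonzero if $r\le0$.

Let $\Omega=q^{\mZ^N}x^0$, where $x^0$ is a generic point of an irreducible hypersurface. Consider a series $\Phi$ whose coefficients are meromorphic germs at the points of $\Omega$. We call it {\em $\ka$-admissible along $\Omega$} in the following cases.
\begin{itemize}
\item The hypersurface is not a wall, and all the germs are holomorphic.
\item It is a wall with $l=0$, the series $\hat\Phi$ is holomorphic, and for every $r$
\begin{equation}\label{adm}
\hat\Phi(x)=\hat\Phi(q^{-r\al}x)\qquad\text{on}\quad x^\al=q^r\ka^s.
\end{equation}
\item It is a wall with $l\ne0$, and $\Phi(p^\la x)$ satisfies the previous condition for $\la\in\mZ^N$ with $\la\cdot\al=l$.
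\end{itemize}
A series with meromorphic coefficients is {\em $\ka$-admissible} if it is so along every $\Omega$.

Let us check that the choice of $\la$ does not matter. Condition (\ref{adm}) says that $\Phi$ is holomorphic on the walls with $r\le0$, and that for $r\ge1$ it has at most a simple pole, with
\begin{equation}\label{res}
{\rm Res}\,\Phi=(\om^sy^{-\al})^r\,R(x)\,\Phi(q^{-r\al}x)\,.
\end{equation}
Here $R$ is the residue of $\phi[M]$, where
\[
M=\frac{\beta_\ka(x)-\beta_\ka(q^{-r\al}x)}{(1-q^{-1})(1-\ka^{-1})}\,.
\]
On the wall the numerator of $M$ vanishes at $q=1$. It also vanishes at $\ka=1$, where $q^{-r\al}x$ is a permutation of $x$. So $M$ becomes a Laurent polynomial. From $\beta_\ka^*=\ka\beta_\ka$ we get $M=qM^*$. Thus $R$ is a constant times a product of values of $V^{\pm1}$. It is elliptic along the wall, as required.

The conditions (\ref{res}) are linear over $\mC[[z]]$ and triangular. This has two consequences.
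\begin{itemize}
\item[(A1)] The polar part of each coefficient is prescribed by coefficients of lower degree, and its holomorphic part is free. So a series of germs that is admissible up to some degree extends to an admissible one.
\item[(A2)] The coefficients of lowest degree of an admissible series are holomorphic.
\end{itemize}

\subsection{Action of the generating function}

We need the residues of the instanton sum. The following lemma is proved in Appendix C.

\begin{lemma}\label{lemZ}
The poles of $Z$ in $x$ are simple and lie on $x^\al=q_1^rq_2^mp^l$ with $r,m\ge1$. Let $\al=e_i-e_j$, $x^\al=q_1^rq_2^me^\xi$ and $x'=q_2^{-m\al}x$. Then
\[
Z(x)-\om^{rm}\phi[\mN_\square]\,Z(x')
\]
is regular at $\xi=0$. Here $\square$ is the tuple whose only non-empty diagram is the rectangle $Y_j=[0,r)\times[0,m)$. The only monomial of $\mN_\square$ that equals $1$ at $\xi=0$ is $e^{-\xi}$, and it occurs once.
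\end{lemma}

For $|\ka|<|q|$ introduce the symmetric function
\[
\hat Z=\om^{-\frac{a\cdot a}{2(\hbar-\epsilon)\epsilon}}\;\phi\Big[-\sum_{i\ne j}\frac{x_i/x_j}{P^*}\Big]\,Z\,.
\]

\begin{lemma}\label{lemhat}
On $x^\al=q_1^rq_2^m$, $r,m\in\mZ$, the function $\hat Z$ has at most a simple pole, and none if $m=0$. Its residues in $\xi$ at $x$ and at $x'=q_2^{-m\al}x$ are opposite.
\end{lemma}
\pf Since $|q_1|>1>|q_2|$, we have $-1/P^*=\sum_{b\ge0,\,c\ge1}q_1^{-b}q_2^c$. So the $\phi$-factor has a simple pole when $m\ne0$ and $rm\le0$, and is regular otherwise. The factor $Z$ has poles only for $rm>0$. This gives the first claim.

For $r=0$ the second claim follows from the symmetry of $\hat Z$. By the same symmetry we may now take $r,m\ge1$. Passing from $x$ to $x'$ multiplies the Gaussian by $\om^{rm}$. It multiplies the $\phi$-factor by $\phi[A]$, where $A=(WW^*-W'W'^*)/P^*$ and $W'=\sum x_i'$. At $\xi=0$ we have $E_\square=W'$, hence $A=\mN_\square$. The monomial that becomes $1$ is $e^{\xi}$ in the expansion of $A$, and $e^{-\xi}$ in $\mN_\square$. Therefore $\phi[A]/\phi[\mN_\square]\to-1$, and Lemma \ref{lemZ} completes the proof. $\blacksquare$

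\begin{proposition}\label{prpres}
Let $|\ka|<|q|$. Along every $\Omega$ the operator $y^{-\varpi_k}\mO_k(\ka)$ maps $(\ka/q)$-admissible series to $\ka$-admissible ones. For $k=0$ this map is bijective.
\end{proposition}
\pf The coefficients of $\mO_k$ are elliptic and have poles only on walls. So it suffices to treat walls with $l=0$. Formula (\ref{L}) and its conjugate under $A\mapsto qA^*$ give
\begin{equation}\label{blow}
\widehat{\mO_k\Phi}(x)=\om^{-k/2}\sum_{|n|=k}\hat Z(\ka^nx)\,\hat\Phi(q^nx)\,.
\end{equation}
The hat on the left is taken with $\ka$, and the hat on $\Phi$ with $\ka/q$.

Let $x$ move in the direction $\al$, with $x^\al=q^r\ka^se^\xi$. Fix a coset of $\mZ\al$ in the sum (\ref{blow}), and label its elements by $m=r+s+n\cdot\al$. Then $m$ runs over a parity class, and
\[
(\ka^nx)^\al=q_1^rq_2^me^\xi\,,\qquad (q^nx)^\al=q^m(\ka/q)^se^\xi\,.
\]
Write $\hat Z(\ka^nx)=\rho_{r,m}/\xi+\sigma_{r,m}+O(\xi)$ and $\hat\Phi(q^nx)=\varphi_m+\varphi'_m\xi+O(\xi^2)$. The coset contributes
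\[
\frac1\xi\sum_m\rho_{r,m}\varphi_m+\sum_m\big(\sigma_{r,m}\varphi_m+\rho_{r,m}\varphi_m'\big)+O(\xi)\,.
\]
Admissibility gives $\varphi_{-m}=\varphi_m$, and Lemma \ref{lemhat} gives $\rho_{r,-m}=-\rho_{r,m}$. So the pole cancels.

Replacing $x$ by $q^{-r\al}x$ changes the sign of $r$ and keeps $\varphi_m$ and $\varphi_m'$. The symmetry of $\hat Z$ gives $\sigma_{-r,m}=\sigma_{r,-m}$ and $\rho_{-r,m}=-\rho_{r,-m}=\rho_{r,m}$. So the finite part is unchanged, which is (\ref{adm}). Bijectivity for $k=0$ follows degree by degree from (\ref{lead}), (A1) and (A2). $\blacksquare$

\section{Floquet eigenfunction and the exchange relation}

\subsection{Construction of the eigenfunction}

Write $\sigma_\la\Phi(x)=\Phi(p^\la x)$. A series is {\em Floquet} if $\sigma_\la\Phi=\nu^\la\Phi$ for all $\la\in\mZ^N$, where $\nu_1,\dots,\nu_N$ are series in $z$ that do not depend on $x$. Analytic statements below are meant in each degree, for $|p|$ small depending on the degree.

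\begin{proposition}\label{prFl}
Let $|\ka|<1$ be generic. There is a unique series $\Phi_\ka\in\mR[[z]]$, with $\Phi_0=1$ and $x$-independent part $1$, such that
\begin{equation}\label{eig}
H_k(q\ka)\,\Phi_\ka=\La_k\,\Phi_\ka\,,\qquad \La_k\in y^{\varpi_k}\mC[[p]][[z]]\,,\quad 0\le k\le N\,.
\end{equation}
Its coefficients converge near $w=0$ and continue to meromorphic functions of $x$. It is $\ka$-admissible and Floquet.
\end{proposition}
\pf The operators $\tilde H_k=y^{-\varpi_k}H_k(q\ka)$, $0<k<N$, commute with $\sigma_\la$. By Proposition \ref{prpres} they preserve $\ka$-admissibility. Suppose that $\Phi$, $\tilde\La_k=y^{-\varpi_k}\La_k$ and $\nu$ have been constructed in degrees less than $h$, and set their higher terms to zero. Fix $\ga$ of degree $h$. Let $D_k$ and $B_\la$ be the coefficients of $z^\ga$ in $(\tilde H_k-\tilde\La_k)\Phi$ and in $(\sigma_\la-\nu^\la)\Phi$. We have to solve
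\begin{equation}\label{grad}
(\tau_k-1)\Phi_\ga+D_k={\rm const}_k\,.
\end{equation}
Applying $\tilde H_k-\tilde\La_k$ to $(\sigma_\la-\nu^\la)\Phi$ gives
\begin{equation}\label{Dper}
(\sigma_\la-1)D_k=(\tau_k-1)B_\la\,.
\end{equation}

{\em Compatibility.} Along each $\Omega$ choose germs $\psi$ with the polar parts that (A1) prescribes for $\Phi_\ga$. By (A2), $(\tau_k-1)\psi+D_k$ is holomorphic along $\Omega$. So
$C_{kl}=(\tau_k-1)D_l-(\tau_l-1)D_k$ has no polar divisor. It is elliptic by (\ref{Dper}), hence constant. Its expansion in $\mR$ has no $x$-independent part, because $\tau_k-1$ kills such terms. Thus $C_{kl}=0$.

{\em Solution.} Each monomial of $\mR$ that depends on $x$ is multiplied by $q^j\neq1$ under some $\tau_k$. So (\ref{grad}) has a unique solution in $\mR$ without $x$-independent part. Since $|q^j-1|\ge1-|q|$, it converges in a polydisc $|w_i|<\varrho$. For small $p$ this region meets every orbit of $q^{\mZ^N}$. The compatible equations (\ref{grad}) then continue $\Phi_\ga$ meromorphically to all $x$.

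{\em Admissibility.} Along $\Omega$ the germs $(\tau_k-1)(\Phi_\ga-\psi)$ are holomorphic. So the polar part of $\Phi_\ga-\psi$ is invariant under all shifts. By (\ref{res}), $\psi$ has poles only on walls with $1\le r\le h$ and $s\le h$. For small $\varrho$ these walls miss the polydisc. The polar part therefore vanishes at one point of $\Omega$, and hence at all of them.

{\em Floquet property.} The series $(\sigma_\la-\nu^\la)\Phi$ is now admissible up to degree $h$ and vanishes in lower degrees. So its coefficient $(\sigma_\la-1)\Phi_\ga+B_\la$ is holomorphic. It is invariant under the $\tau_k$ by (\ref{grad}) and (\ref{Dper}), hence constant. These constants define $\nu$ in degree $h$. $\blacksquare$

An admissible Floquet series with $\Phi_0=1$ is unique up to a factor independent of $x$. Indeed, normalize two of them to have the same $x$-independent part. A lowest coefficient $f$ of their difference is holomorphic, and $(\sigma_\la-1)f$ is constant. The Laurent expansion of $f$ shows that $f=0$. Proposition \ref{prpres} now gives, for $|\ka|<|q|$,
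\begin{equation}\label{c}
\mO_0(\ka)\,\Phi_{\ka/q}=c(\ka)\,\Phi_\ka\,,
\end{equation}
where $c(\ka)=1+O(z_0)$ is a series in $z$ independent of $x$.

\subsection{Proof of Theorem \ref{th1}}

\pf A commutator of two Hamiltonians annihilates the series (\ref{eig}), so it vanishes.

We turn to (\ref{exch}). Let $|\ka|<|q|^2$, and let $\La_k$ and $\La'_k$ be the eigenvalues of $H_k(\ka)$ and $H_k(\ka/q)$. For $0\le k,l<N$ put
$\Delta_{kl}=\mO_k(\ka)\mO_l(\ka/q)-\mO_l(\ka)\mO_k(\ka/q)$. By (\ref{c}),
\begin{equation}\label{Delta}
\Delta_{kl}\,\Phi_{\ka/q^2}=c(\ka)\,c(\ka/q)\,(\La_k\La_l'-\La_l\La_k')\,\Phi_\ka\,.
\end{equation}
It is enough to show that the series $\varepsilon_k=\log(\La_k/\La_k')$ all vanish. We have $\varepsilon_0=\varepsilon_N=0$, and we regard $k$ as an element of $\mZ/N$.

Let $\pi$ be the substitution $x_i\to x_{i+1}$, $y_i\to y_{i+1}$, where $x_{N+1}=px_1$ and $y_{N+1}=\om y_1$. It permutes the $w_i$ and the $z_i$ cyclically, and it fixes $F$. The change of summation index $n\to(n_N+1,n_1,\dots,n_{N-1})$ in (\ref{Theta}) gives
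\[
\pi\,(F\Theta_k)\,\pi^{-1}=y_1^{-1}K^{-1}\,(F\Theta_{k+1})\,K\,\tau_1^{-1}\,,\qquad K=\ka^{x_1\partial_{x_1}}.
\]
By the uniqueness in Proposition \ref{prFl}, the ratios $\La_k/\La_l$ are characterized by the existence of invertible $\Psi,\Psi'\in\mR[[z]]$ with $F\Theta_k\Psi=\La_k\Psi'$ for all $k$. Hence $\pi(\La_k/\La_l)=\La_{k+1}/\La_{l+1}$, and
\begin{equation}\label{rot}
\pi(\varepsilon_k-\varepsilon_l)=\varepsilon_{k+1}-\varepsilon_{l+1}\,.
\end{equation}

Suppose that some $\varepsilon_k$ is nonzero. Take a monomial $z^\ga$ of the least degree that occurs, and let $d_k$ be its coefficient in $\varepsilon_k$. The $d_k$ are not all equal. Put $m_i=2\ga_i-\ga_{i-1}-\ga_{i+1}$ for $i\in\mZ/N$.

Let $d_k\ne d_l$. By (\ref{Delta}), $\Delta_{kl}$ has a nonzero term $\om^{\ga_0}T^n$ of lowest degree, with $n_i-n_{i+1}=\delta_{ik}+\delta_{il}-m_i$ for $0<i<N$. The set of terms of $\Delta_{kl}$ is $S_N$-invariant by (\ref{sym}). If $n_i<n_{i+1}$, a transposition would give a term of lower degree. Therefore
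\begin{equation}\label{dom}
m_i\le\delta_{ik}+\delta_{il}\qquad\text{whenever } d_k\ne d_l\,.
\end{equation}
By (\ref{rot}) this holds for $i=0$ too.

We have $\sum_im_i=0$ and $\sum_iim_i\equiv0\pmod N$. Assume that $m_i>0$ for some $i$. By (\ref{dom}), $m_i=1$ and $i$ belongs to every pair $\{k,l\}$ with $d_k\ne d_l$. For $N\ge3$ no second index has this property, and for $N=2$ the other $m_j$ equals $-1$. So exactly one $m_j$ equals $-1$ and the remaining ones vanish. This gives $i\equiv j\pmod N$, which is impossible.

Thus all $m_i$ vanish, and $z^\ga$ is a power of $\om$. It is fixed by $\pi$, so by (\ref{rot}) the difference $d_{k+1}-d_k$ does not depend on $k$. These differences sum to zero. Hence all $d_k$ are equal, a contradiction. $\blacksquare$

\medskip
The exchange relation can be written as
\begin{equation}\label{shift}
H_k(q\ka)=\mO_k(\ka)\,\mO_0(\ka)^{-1}=\mO_0(\ka)\,H_k(\ka)\,\mO_0(\ka)^{-1}.
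\end{equation}
The recursion (\ref{grad}) now defines $\Phi_\ka$, and with it $c(\ka)$, whenever $\mO(u|\ka)$ is regular. Their Taylor coefficients in $w$ and $z$ are rational functions of $\ka$.

\begin{corollary}\label{coriso}
The eigenvalues $\La_k$ and the Floquet multipliers $\nu_i$ do not depend on $\ka$.
\end{corollary}
\pf The Taylor coefficients of $\La_k$ are rational in $\ka$ and invariant under $\ka\to q\ka$, so they are constant. By (\ref{c}) the $\nu_i$ are invariant as well. Fix a degree and a compact annulus of values of $\ka$. For small $p$ the solution of (\ref{grad}) is meromorphic in $(x,\ka)$. Its $x$-independent poles come from the hook monomials, and they lie in a finite set that does not depend on the annulus. Take a wide annulus near $0$ that avoids this set. There the coefficients of $\nu_i$ are holomorphic and $q$-periodic, hence constant. The identity $\sigma_\la\Phi_\ka=\nu^\la\Phi_\ka$ then continues to all $\ka$. $\blacksquare$

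\section{The Mironov--Morozov limit}

At $\ka=1$ the sum $Z$ is singular. At $\ka=q^{-j}$, $j\ge1$, it is regular, because every hook monomial is then a nonzero power of $q$.

\begin{theorem}\label{thMM}
The Hamiltonians $H_k(\ka)$ and the ratios $\mu_n$ in (\ref{Theta}) are regular at $\ka=1$. At this point
\begin{equation}\label{qMM}
\sum_k(-u)^k\Theta_k=\;:\!\prod_{i=1}^N\theta_\om(u\mu_iT_i)\!:\;,\qquad
\mu_i=\exp\frac{\partial\mathcal W}{\partial a_i}\,,\qquad
H_k(1)=G_{1/q}^{-1}\,\Theta_0^{-1}\Theta_k\,G_{1/q}\,.
\end{equation}
Here the colons put all shifts to the right, and $\mathcal W=\lim_{\epsilon\to0}\epsilon\log F$, with $x$-independent terms omitted. The commuting operators $e^{\mathcal W/\hbar}\,\Theta_0^{-1}\Theta_k\,e^{-\mathcal W/\hbar}$ have the classical limit (\ref{MM}), with $\mathcal F=\lim_{\hbar\to0}\hbar\mathcal W$.
\end{theorem}
\pf By (\ref{shift}), $H_k(\ka)=\mO_k(\ka/q)\mO_0(\ka/q)^{-1}$ is regular at $\ka=1$. Take the coefficient of $\om^jT^{\varpi_k}$ in
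\[
Z^{-1}\mO_k(\ka)=Z^{-1}\mO_0(\ka)\,H_k(\ka)\,.
\]
On the left it is the coefficient of $\om^j$ in $Z(\ka^{\varpi_k}x)/Z(x)$. On the right the ratios $Z(\ka^nx)/Z(x)$ enter only in orders less than $j$. By induction all these ratios are regular. The one-loop part of $\mu_n$ is regular by (\ref{F}). So each $x$-dependent Taylor coefficient of $\log F$ has at most a simple pole at $\ka=1$. Therefore $\mu_n\to\prod_i\mu_i^{n_i}$, which proves (\ref{qMM}).

Transposing the diagrams shows that $F$ is symmetric in $q_1$ and $q_2$. So the pole at $q_1=1$ is simple too. There are no other poles through $q_1=q_2=1$. Indeed, the coefficients of $Z$ in $\om$ and $p$ are equivariant Euler characteristics on the instanton moduli spaces \cite{NY}. For generic $x$, and $q_1,q_2$ not roots of unity, the fixed locus is compact, and localization shows that they are regular. Hence $\hbar\mathcal W$ is regular at $\hbar=0$. Its value $\mathcal F$ is Nekrasov's prepotential \cite{NO,HIV}.

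The coefficient of $\om^{\ang n}T^n$ in $e^{\mathcal W/\hbar}\Theta_ke^{-\mathcal W/\hbar}$ is
\[
\exp\Big(\sum_in_i\frac{\partial\mathcal W}{\partial a_i}-\frac{\mathcal W(a+\hbar n)-\mathcal W(a)}{\hbar}\Big)\,.
\]
As $\hbar\to0$ it tends to $\exp\big(-\frac12\sum_{i,j}n_in_j\,\partial^2\mathcal F/\partial a_i\partial a_j\big)$, and $T_i$ becomes $e^{\mathsf p_i}$. $\blacksquare$

Thus the dynamical period matrix has a simple quantum origin. The generating function is a product of ordinary theta functions, in which each momentum is multiplied by the quantum period $\mu_i$ of \cite{NS}.

\section{Equivalence of the two formulations}

By Proposition \ref{prKS} and Theorem \ref{thMM}, the operators $H_k(t)$ and $H_k(1)$ are the Hamiltonians of the two formulations, up to conjugation by explicit functions.

\begin{theorem}\label{theq}
There is an operator $U=1+\sum_{j\ge1}\om^jU_j$ such that $H_k(1)=U\,H_k(t)\,U^{-1}$ for all $k$. The operator $U_j$ contains only the shifts $T^n$ with $|n|=0$ and $\sum_i|n_i|\le2j$. Its coefficients are finite linear combinations of elliptic functions of $x$, with scalars in $\mC[[p]]$. The same holds for any two generic values of $\ka$. For $t=q^{-m}$, $m\ge1$, one can take
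\begin{equation}\label{Uint}
U=\mO_0(q^{-1})\,\mO_0(q^{-2})\cdots\mO_0(q^{-m})\,.
\end{equation}
\end{theorem}
\pf Formula (\ref{Uint}) follows from (\ref{shift}). We obtain the general case by interpolating such products in the number of factors.

Write a rational function as $r(\ka)=\sum_{m\ge0}r_m\ka^m+\tilde r(\ka)$ with $\tilde r(\infty)=0$, and put
\[
(\Sigma r)(\ka)=r_0\,\frac{\log\ka}{\log q}+\sum_{m\ge1}\frac{r_m\ka^m}{1-q^{-m}}+\sum_{j\ge0}\tilde r(q^{-j}\ka)\,.
\]
This function is meromorphic in $\log\ka$, and $(\Sigma r)(\ka)-(\Sigma r)(\ka/q)=r(\ka)$. It is regular at $\ka$ if $r$ is regular at all $q^{-j}\ka$, $j\ge0$. Near infinity it is a polynomial in $\log\ka$ whose coefficients are meromorphic at infinity.

Apply $\Sigma$ to each Taylor coefficient of $\log c(\ka)$, and set $f(\ka)=\exp(\Sigma\log c)$ and $\tilde\Phi_\ka=f(\ka)\Phi_\ka$. Then (\ref{c}) becomes $\mO_0(\ka)\tilde\Phi_{\ka/q}=\tilde\Phi_\ka$. Define an operator $U(\ka,\ka')$ by
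\[
U(\ka,\ka')\,\tilde\Phi_{\ka'}=\tilde\Phi_\ka\,.
\]
By Corollary \ref{coriso} both series have the same eigenvalues. Hence
$H_k(q\ka)\,U(\ka,\ka')=U(\ka,\ka')\,H_k(q\ka')$.

A priori $U(\ka,\ka')$ has infinitely many shifts in each order of $\om$. But for $\ka'=q^{-m}\ka$ it equals $\mO_0(\ka)\mO_0(\ka/q)\cdots\mO_0(q^{1-m}\ka)$. Every term $\om^jT^n$ of $\mO_0$ satisfies $\sum|n_i|\le\sum n_i^2\le2j$, and the bound $\sum|n_i|\le2j$ is preserved by products. Consider a term of $U(\ka,\ka')$ that violates this bound, and fix a generic $\ka$. Each of its Taylor coefficients is a polynomial in $\log\ka'$ with coefficients meromorphic at $\ka'=\infty$. It vanishes at $\ka'=q^{-m}\ka$ for all large $m$. Its leading asymptotic term must then vanish, so it is identically zero. This proves the bound for all $\ka,\ka'$. It also gives $U=1+O(\om)$.

Next, define $U^{(\ga)}$ by $U^{(\ga)}\Phi_{\ka'}=z^\ga\Phi_\ka$. Its coefficients are meromorphic in $x$. The two series have the same Floquet multipliers, so $\sigma_\la U^{(\ga)}\sigma_\la^{-1}$ satisfies the same equation. Therefore the coefficients are elliptic. The operator $U(\ka,\ka')$ is the sum of the $U^{(\ga)}$ weighted by the coefficients of $f(\ka)/f(\ka')$. These lie in $\mC[[p]]$, and the sum is finite in each degree.

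Finally, the generating function is regular at $q^{-j}$ and at $tq^{-j}$ for all $j\ge1$. So we may take $U=U(q^{-1},t/q)$. $\blacksquare$

The first order of $U$ for two particles is written out in Appendix A.

\section{Classification of commuting theta operators}

\subsection{Main statement}

Let $\mathcal S=\mC[[\om,s_1,\dots,s_d]]$, where the $s_i$ are any further formal parameters, and let $\mathfrak m$ be its maximal ideal. Let $\mathcal L$ be the ring of Laurent series in $w_1,\dots,w_{N-1}$ with exponents bounded below. No elliptic parameter of the coordinates is assumed. A {\em theta operator of twist $\ka$} is a series
\[
\Theta(u)=\sum_n\om^{\ang n}(-u)^{|n|}\mu_n(x)\,T^n=\sum_k(-u)^k\Theta_k
\]
with coefficients in $\mathcal L[[\om,s]]$ of the form
\[
\mu_n=d^n\,\frac{F(\ka^nx)}{F(x)}\quad\text{if }\ka\ne1\,,\qquad\qquad \mu_n=\prod_i\mu_i^{n_i}\quad\text{if }\ka=1\,.
\]
Here the $d_i$ are units of $\mathcal S$. The series $F$, respectively $\mu_i$, are arbitrary, except that modulo $\mathfrak m$ they must be invertible power series in $w_1,\dots,w_{N-1}$. This form expresses ellipticity in the momenta. Indeed, $\mu_{n+\la}(x)=\mu_\la(x)\mu_n(\ka^\la x)$, so the shift $T_i\to\om T_i$ acts on $\Theta(u)$ as $x_i\to x_i/\ka$, up to left and right factors.

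We say that {\em all pairs interact} if, modulo $\mathfrak m$, $\log\mu_{e_i}$ contains $x_j/x_i$ for all $i<j$.

Denote the coefficients (\ref{Theta}), (\ref{qMM}) by $\mu_n^{\rm inst}$. They are series in $p$ and $\om$. Their Taylor coefficients are Laurent polynomials in $t$ that are invariant under $t\to q/t$. So they are polynomials in
\[
C=\frac{(1-t)(1-q/t)}{1-q}\,.
\]

\begin{theorem}\label{thcl}
Let $N\ge3$, and let $\ka=1$ or $\ka$ be generic. For a theta operator of twist $\ka$ in which all pairs interact, the following are equivalent.
\begin{itemize}
\item[(i)] The operators $\Theta_0^{-1}\Theta_1$ and $\Theta_0^{-1}\Theta_2$ commute.
\item[(ii)] All the operators $\Theta_0^{-1}\Theta_k$ commute.
\item[(iii)] There are $p\in\mathfrak m$ and units $C,c_i,d_i\in\mathcal S$ such that $\mu_n(x)=d^n\mu_n^{\rm inst}(c_1x_1,\dots,c_Nx_N;\,C,p,\om)$.
\end{itemize}
\end{theorem}

Rescalings of $x_i$ and $T_i$ are automorphisms. So (iii) implies (ii) by Theorems \ref{th1} and \ref{thMM}, and (ii) implies (i). For the remaining implication we first study (i) at $\om=0$. There $\Theta_0=1$ and $\Theta_k=\sum_{|I|=k}\mu_IT^I$, the sum being over subsets $I\subset\{1,\dots,N\}$.

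\subsection{Reduction to a three-term equation}

The next lemma is a Fourier-mode form of the functional equation of Ruijsenaars \cite{R,BB}. We use it with coefficients in $\mC$ and in the dual numbers.

\begin{lemma}\label{lem3}
Let $[\Theta_1,\Theta_2]=0$ at $\om=0$. Then $\mu_I=d^I\prod_{i\in I,\,j\notin I}f_{ij}$, where $f_{ij}$ depends only on $x_i/x_j$ and $\log f_{ij}$ has no constant term. For $i<j$ expand
\[
v_{ji}:=f_{ji}\,T_j(f_{ij})={\rm const}+\sum_{m\ne0}(1-q^m)\,A^{ij}_m\,(x_j/x_i)^m .
\]
The numbers $A^{ij}_m$ determine all the $f_{ij}$. For $i<j<k$ and $m,n,m-n\ne0$ they satisfy
\begin{equation}\label{Fay}
A^{ij}_mA^{jk}_n=A^{ik}_nA^{ij}_{m-n}+A^{ik}_mA^{jk}_{n-m}\,.
\end{equation}
\end{lemma}
\pf The coefficient of $T_i^2T_j$ in the commutator gives $\mu_i\,T_i(\mu_{ij})=\mu_{ij}\,T_iT_j(\mu_i)$. Let $\delta_I$ be the coefficient of a monomial $x^\beta\ne1$ in $\log\mu_I$. Then
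\begin{equation}\label{two}
(q^{\beta_i}-1)\,\delta_{ij}=(q^{\beta_i+\beta_j}-1)\,\delta_i\,.
\end{equation}

Let $\ka=1$, so that $\delta_{ij}=\delta_i+\delta_j$. Combining (\ref{two}) with its transpose gives $(q^{\beta_i}-1)(q^{\beta_i+\beta_j}-1)\delta_j=0$. If $\delta_j\ne0$, then every $\beta_i$ with $i\ne j$ equals $0$ or $-\beta_j$. Since $|\beta|=0$, it follows that $\beta=\beta_j(e_j-e_i)$ for one $i$, and then $\delta_i=-\delta_j$.

Let $\ka$ be generic. Then $\delta_I=(\ka^{\sum_{i\in I}\beta_i}-1)\delta$, where $\delta$ is the coefficient in $\log F$. For $\delta\ne0$, equation (\ref{two}) forces $\beta_i\beta_j(\beta_i+\beta_j)=0$ for all $i\ne j$. Again $\beta$ is a multiple of a root.

In both cases $\mu_I$ has the stated form. If $\log f_{ij}=\sum\varphi_m(x_i/x_j)^m$, then $\log f_{ji}=-\sum\ka^{-m}\varphi_m(x_i/x_j)^m$. For $v_{ij}=f_{ij}T_i(f_{ji})=T_i(v_{ji})$ we get
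\[
\log v_{ij}=\sum_{m\neq 0}(1-q^m\ka^{-m})\,\varphi_m\,(x_i/x_j)^m .
\]
So $v_{ji}$ determines $f_{ij}$ and $f_{ji}$. The constant term of $v_{ji}$ is fixed by the other terms, because $\log v_{ji}$ has no constant term.

The coefficient of $T_iT_jT_k$ in the commutator, divided by a common factor, is
\[
v_{ij}v_{ik}+v_{ji}v_{jk}+v_{ki}v_{kj}-v_{ji}v_{ki}-v_{ij}v_{kj}-v_{ik}v_{jk}\,.
\]
Its coefficient at $(x_j/x_i)^m(x_k/x_j)^n$ equals $(1-q^m)(1-q^n)(q^{-n}-q^{-m})$ times the difference of the two sides of (\ref{Fay}). $\blacksquare$

For the instanton solution at $\om=0$ the definition of $F$ gives $v_{ji}=V(x_i/x_j)$. At $p=0$ this means
\begin{equation}\label{Mac}
A^{ij}_m=C\quad(m>0)\,,\qquad A^{ij}_m=0\quad(m<0)\,.
\end{equation}
To first order in $p$ one has $A^{ij}_{-1}=-Cp$.

\begin{lemma}\label{lemtan}
For $C\ne0$, the solutions of (\ref{Fay}) linearized at (\ref{Mac}) that vanish for $m\ll0$ are spanned by the variations of $C$, of $p$, and of the scales of the $x_i$.
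\end{lemma}
\pf For a triple $i<j<k$ let $a_m$, $b_m$, $g_m$ be the variations of $A_m^{ij}$, $A_m^{jk}$, $A_m^{ik}$. The linearized equations include
\begin{align*}
b_n&=g_n+b_{n-m}&&(m>0>n)\,,& a_m+b_n&=g_n+a_{m-n}+b_{n-m}&&(m>n>0)\,,\\
a_m&=g_m+a_{m-n}&&(n>0>m)\,,& a_m+b_n&=g_m+a_{m-n}+b_{n-m}&&(n>m>0)\,.
\end{align*}
The left column shows that all three sequences vanish at indices $\le-2$, and that $a_{-1}=b_{-1}=g_{-1}$. Suppose that $a_{-1}=a_1=b_1=g_1=0$. The right column with $n=1$ gives $a=0$, with $m=1$ it gives $b=0$, and then $g=0$. Also, if $a=0$, the equation with $(m,n)=(2,1)$ gives $g_1=b_1$.

Now suppose that the variations of the $N+1$ numbers $A^{12}_{-1}$, $A_1^{13}$ and $A_1^{i,i+1}$ vanish. The triple $(1,2,3)$ shows that its three pairs do not vary. The triples $(i,i+1,i+2)$ show, one after another, that no adjacent pair varies. Induction on $k-i$ then covers all pairs. So the space of solutions has dimension at most $N+1$.

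The listed variations solve the linearized equations, because the instanton family commutes. There are $N+1$ of them, and they are independent. Indeed, only $p$ changes $A^{12}_{-1}$, and the scales preserve $A_1^{12}A_1^{23}/A_1^{13}=C$ while changing the $A_1^{i,i+1}$ freely. $\blacksquare$

\subsection{Proof of Theorem \ref{thcl}}

\pf Assume (i) and reduce modulo $\mathfrak m$. Then $A_m^{ij}=0$ for $m<0$, and $A_1^{ij}\ne0$ since all pairs interact. For $m\ge2$, equation (\ref{Fay}) gives
\[
A^{ij}_mA^{jk}_1=A^{ik}_1A^{ij}_{m-1}\,,\qquad A^{ij}_1A^{jk}_m=A^{ik}_1A^{jk}_{m-1}\,,\qquad A^{ij}_mA^{jk}_{m-1}=A^{ik}_{m-1}A^{ij}_1\,.
\]
So all three sequences are geometric. They have the common prefactor $C=A_1^{ij}A_1^{jk}/A_1^{ik}$, and the ratio for the pair $(i,k)$ is the product of the other two. Hence $A^{ij}_m=C(c_j/c_i)^m$ for all $i<j$ and $m>0$. This is (iii) modulo $\mathfrak m$. After rescaling we may assume that $c_i=d_i=1$ modulo $\mathfrak m$.

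Suppose that (iii) holds modulo $\mathfrak m^h$ for some choice of parameters, $h\ge1$. Compare the given operator with the corresponding instanton solution. Both satisfy (i). All terms of $\Theta_0,\Theta_1,\Theta_2$ with $n\notin\{0,1\}^N$ carry a factor $\om\in\mathfrak m$, so they cancel in the difference modulo $\mathfrak m^{h+1}$. Therefore each coefficient of the difference in $\mathfrak m^h/\mathfrak m^{h+1}$ is a first-order deformation of the reduced solution at $\om=0$. By Lemmas \ref{lem3} and \ref{lemtan} it is a combination of the variations of $C$, $p$, $c_i$ and $d_i$. Changing these parameters by elements of $\mathfrak m^h$ gives (iii) modulo $\mathfrak m^{h+1}$. The corrections converge in $\mathcal S$. $\blacksquare$

Thus the parameter $p$ is produced by the commutativity equations. At $\ka=1$ they also imply that the $\mu_i$ have a potential $\mathcal W$, which was not assumed.

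\section{Discussion}

\paragraph{Does the equivalence survive at finite $\om$?}
We have proved it only for formal series, and the scalars in $U$ are formal in $p$ unless $t$ is as in (\ref{Uint}). In $\mO(u|\ka)$ the shifts of order $\om^j$ have size $O(\sqrt j)$, while our bound for $U$ is $O(j)$. So it is possible that $\ka$ modulo $q^\mZ$ is a true modulus of the non-perturbative system. We do not prove this.

\paragraph{Is there a Dell-DAHA?}
This question was also raised in \cite{GZ}. The operators that preserve $\ka$-admissibility form an algebra, and the $\mO_k(\ka)$ lie in a bimodule connecting the values $\ka/q$ and $\ka$. These algebras are natural candidates for its spherical part. We have not studied their structure.

\paragraph{What is left out of the classification?}
For $N=2$ commutativity imposes essentially no condition. For $N\ge3$ we excluded systems in which some pairs do not interact, such as Toda chains, and special values of the twist. The classical analogue of Theorem \ref{thcl} is not proved here either.

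\section*{Appendix A: The ${\rm GL}(2)$ case}
\addcontentsline{toc}{section}{Appendix A: The GL(2) case}

Let $X=x_1/x_2$, $T_1T_2=1$, $S=T_1$ and $Z_1(X)=V(\ka)\big(V(X)+V(qX)\big)$. Modulo $\om^2$,
\begin{align*}
\mO_0&=1+\om\big(V(q\ka X)\,S^2+Z_1(X)+V(X)V(X/q)V(X/\ka)\,S^{-2}\big)\,,\\
\mO_1&=\big(1+\om Z_1(\ka X)\big)S+V(X)\big(1+\om Z_1(X/\ka)\big)S^{-1}.
\end{align*}
The coefficient of $\om S$ in $\Delta_{10}$ is
\begin{multline*}
V(\ka)\big[V(\ka X)+V(q\ka X)-V(X)-V(qX)\big]+V(X)V(\ka X/q)-V(q\ka X)V(q^2X)\\
+V(\ka/q)\big[V(qX)+V(q^2X)-V(\ka X/q)-V(\ka X)\big]\,.
\end{multline*}
The function $V$ has opposite residues at $1$ and $q$, and all poles of this expression cancel. It is also odd under $X\to1/(\ka X)$. So it vanishes, in agreement with (\ref{exch}).

Write $V(X)=V_0+\eta(X)-\eta(X/q)$, where $\eta$ is a multiple of $X\theta_p'(X)/\theta_p(X)$. Let $D=S+V(X)S^{-1}$ be the Ruijsenaars operator. The order $\om$ term of $\mO_0(\ka)$ equals $V_0D^2+J(\ka)-J(\ka/q)$, where
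\[
J(\ka)=\eta(q\ka X)\,S^2+\eta(\ka)\big(V(X)+V(qX)\big)-\eta\big(X/(q\ka)\big)V(X)V(X/q)\,S^{-2}.
\]
Hence the operator in (\ref{equiv}) has $U_1=J(1/q)-J(t/q)$, up to a multiple of $D^2$. Its coefficients are visibly elliptic.

\section*{Appendix B: Elliptic function notations}
\addcontentsline{toc}{section}{Appendix B: Elliptic function notations}

We use $\theta_p(X)=\sum_np^{n(n-1)/2}(-X)^n=(p;p)_\infty(X;p)_\infty(p/X;p)_\infty$.

Let $A$ be a Laurent polynomial divided by factors $1-v$, where $v$ is a monomial in $q,\ka$ with $|v|\ne1$. Expand each denominator in whichever of $v^{\pm1}$ has modulus less than $1$, and write
\[
\frac{(1-t^{-1})A+(1-t)\,pA^*}{1-p}=\sum_am_aX_a\,,\qquad \phi[A]=t^{{\rm rk}A/2}\prod_a(1-X_a)^{-m_a}.
\]
To define ${\rm rk}A$, raise all variables in $A$ to a power $h$ and take the constant term of the Laurent expansion at $h=0$. The product converges and is meromorphic in the $a_i$. It satisfies $\phi[A+A']=\phi[A]\phi[A']$, and for Laurent polynomials it agrees with the definition in Section 2. Let $t$ and $p$ be generic. On a hypersurface $x^\al=q^r\ka^s$, the order of the pole of $\phi[A]$ is the total multiplicity of the monomials in the expansion of $A$ that become $1$.

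\section*{Appendix C: Proof of Lemma \ref{lemZ}}
\addcontentsline{toc}{section}{Appendix C: Proof of Lemma \ref{lemZ}}

By symmetry and ellipticity it suffices to take $x_1=q_1^rq_2^me^\xi x_2$, with integers $r,m$ that are not both negative. Fix $Y_3,\dots,Y_N$. Put $Q_2=\mZ_{\ge0}^2$ and $Q_1=(r,m)+Q_2$, and consider the upper sets
\[
I_2=Q_2\setminus Y_2\,,\qquad I_1=(r,m)+(Q_2\setminus Y_1)\,.
\]
With ${\rm ch}\,I=\sum_{(b,c)\in I}q_1^bq_2^c$, the first two diagrams contribute $x_2P(e^\xi{\rm ch}\,I_1+{\rm ch}\,I_2)$ to $E_Y$.

{\em Vanishing weights.} The monomials of $\mN_Y$ that equal $1$ at $\xi=0$ are $e^{\pm\xi}$. The polynomial $P\,{\rm ch}\,I_2$ is the sum over the minimal elements of $I_2$, minus the sum over the joins of consecutive ones. Regard these as the vertices and the edges of a path. Those lying outside $I_1$ form a subgraph whose components correspond to the connected components of $I_2\setminus I_1$. Hence the constant term of ${\rm ch}\,I_1\,(P\,{\rm ch}\,I_2)^*$ is $1-\pi_0(I_2\setminus I_1)$, where $\pi_0$ counts components. Substitute this in $\mN_Y^*=(WW^*-E_YE_Y^*)/P$. We find that $e^{-\xi}$ occurs in $\mN_Y$ with multiplicity
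\[
\pi_0(I_2\setminus I_1)-\pi_0(Q_2\setminus Q_1)\,.
\]
The multiplicity of $e^\xi$ is obtained by exchanging the indices.

Thus each finite component of $I_2\setminus I_1$ contributes $e^{-\xi}$, and each finite component of $I_1\setminus I_2$ contributes $e^{\xi}$. The infinite components contribute only when $r,m\ge1$ and the two ends of the L-shaped region $Q_2\setminus Q_1$ lie in different components of $I_2\setminus I_1$. In that case there is one more $e^{-\xi}$, and we put $\delta=1$. Otherwise we put $\delta=0$. For the rectangle there are no finite components and $\delta=1$. This proves the last claim of the lemma.

{\em Summation over a class.} Two comparable cells of the symmetric difference $I_1\triangle I_2$ lie in the same component. So moving a component from one of the sets $I_1,I_2$ to the other leaves both of them upper sets. Let $K_1,\dots,K_d$ be the finite components. Moving them gives a class of $2^d$ tuples of the same size. Put $\eta_b=\xi$ if $K_b\subset I_1$, and $\eta_b=0$ if $K_b\subset I_2$. Within the class,
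\[
E_Y=E^\circ(\xi)+x_2P\sum_be^{\eta_b}{\rm ch}\,K_b\,,
\]
where $E^\circ$ does not depend on the $\eta_b$. We use this formula to define $\mN(\xi,\eta)$ for independent $\eta_b$. The monomials that are not equal to $1$ at the origin contribute a function holomorphic in $(\xi,\eta)$. On the class the others contribute $\phi(e^{-\xi})^\delta\prod_b\phi(e^{2\eta_b-\xi})$. So the sum over the class is
\[
\phi(e^{-\xi})^\delta\sum_{\eta\in\{0,\xi\}^d}\frac{h(\xi,\eta)}{\prod_b(2\eta_b-\xi)}\,,
\]
with $h$ holomorphic near the origin. The last sum is an iterated divided difference. It is regular at $\xi=0$, with value $\partial_{\eta_1}\cdots\partial_{\eta_d}h(0,0)$. Hence $Z$ has at most a simple pole, and only for $r,m\ge1$.

{\em The residue.} Let $\delta=1$, and move to $I_1$ the infinite component that runs along the first axis. The new quadrants have corners $(r,0)$ and $(0,m)$, so they correspond to the point $x'$. This is a bijection between the classes with $\delta=1$ at $x$ and all classes at $x'$. It keeps the finite components and lowers the size by $rm$. At $\xi=0$ it does not change $E(0,\eta)$. Therefore
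\[
\mN(0,\eta)-\mN'(0,\eta)=\frac{WW^*-W'W'^*}{P^*}=\mN_\square\big|_{\xi=0}\,,
\]
and $h(0,\eta)=\phi\big[\mN_\square|_{\xi=0}-1\big]\,h'(0,\eta)$. Summing over the classes proves the lemma. $\blacksquare$

\end{document}
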